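\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title[Poles of algebraic solutions]{A single pole determines an algebraic solution of some Painlev\'e VI equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the poles of algebraic solutions of Painlev\'e VI equations of Hitchin type. We prove the following.

(i) For the parameter $(\frac98,\frac{-1}8,\frac18,\frac38)$, no point of $\C\setminus\{0,1\}$ is a pole of two different branches of algebraic solutions. This settles a conjecture of Chen, Kuo and Lin in a stronger form. Equivalently, an elliptic curve carries at most one Lam\'e equation with $n=2$ and finite monodromy.

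(ii) For every parameter of Hitchin type, the same statement about poles holds with at most finitely many exceptional points.

The proof of (i) is $5$-adic and $7$-adic. The proof of (ii) combines a height estimate with o-minimal point counting.
\end{abstract}
\maketitle

\section{Introduction}

The sixth Painlev\'e equation PVI$(\alpha,\beta,\gamma,\delta)$ is
\begin{align*}
\lambda''={}&\frac12\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Big)\lambda'^2-\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\lambda'\\
&+\frac{\lambda(\lambda-1)(\lambda-t)}{t^2(t-1)^2}\Big[\alpha+\frac{\beta t}{\lambda^2}+\frac{\gamma(t-1)}{(\lambda-1)^2}+\frac{\delta t(t-1)}{(\lambda-t)^2}\Big].
\end{align*}
Its solutions are multi-valued meromorphic functions on $\C\setminus\{0,1\}$. They become single-valued on the upper half plane $\mathbb H$ through $t(\tau)=(e_3-e_1)/(e_2-e_1)$. Here $\wp,\zeta$ are the Weierstrass functions with periods $\omega_1=1$, $\omega_2=\tau$ and quasi-periods $\eta_1,\eta_2$, and we put $\omega_0=0$, $\omega_3=1+\tau$, $e_k=\wp(\omega_k/2)$.

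For $\bn=(n_0,n_1,n_2,n_3)\in\Z_{\ge0}^4$, let PVI$_\bn$ be the equation with
\[
(\alpha,-\beta,\gamma,\tfrac12-\delta)=\big(\tfrac12(n_k+\tfrac12)^2\big)_{k=0,1,2,3}.
\]
We call these parameters \emph{of Hitchin type}. For $(r,s)\in\C^2\setminus\frac12\Z^2$ set
\begin{equation}\label{xyZ}
x=\wp(r+s\tau),\quad y=\wp'(r+s\tau),\quad Z=\zeta(r+s\tau)-r\eta_1-s\eta_2 .
\end{equation}
Hitchin \cite{Hi} showed that $\lambda=(x+\frac{y}{2Z}-e_1)/(e_2-e_1)$ solves PVI$_{\mathbf0}$. Okamoto transformations turn it into a solution $\lambda^\bn_{r,s}$ of PVI$_\bn$, which depends only on the class of $(r,s)$ under the relation $(r,s)\sim\pm(r,s)+\Z^2$.

The branches of algebraic solutions are the $\lambda^\bn_{r,s}$ with $(r,s)\in\Q^2\setminus\frac12\Z^2$; see \cite{Ma,CKL}. The \emph{order} of such a branch is the order $N\ge3$ of $(r,s)$ in $(\Q/\Z)^2$. All branches of one solution have the same order.

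The poles are governed by the generalized Lam\'e equation
\begin{equation}\label{heun}
Y''(z)=\Big[\sum_{k=0}^3n_k(n_k+1)\wp(z+\tfrac{\omega_k}2)+B\Big]Y(z).
\end{equation}
It has \emph{monodromy data} $(r,s)\notin\frac12\Z^2$ if some solution is multiplied by $e^{-2\pi is}$ under $z\mapsto z+1$ and by $e^{2\pi ir}$ under $z\mapsto z+\tau$. Its monodromy group is finite exactly when it has rational monodromy data. Put $d(\bn)=\frac12\sum n_k(n_k+1)$, and give $Z,x,e_k,y$ the weights $1,2,2,3$.\medskip

\noindent\textbf{Theorem A.} (\cite{LW2,CKL2,CL1}) \emph{For $\bn\neq\mathbf0$ there is a polynomial $W_\bn\in\Q[e_1,e_2,e_3,x,y][Z]$, monic in $Z$ and homogeneous of weight $d(\bn)$, with the following properties. Let $(r,s)\in\R^2\setminus\frac12\Z^2$, and let $Z^\bn_{r,s}(\tau)$ be the value of $W_\bn$ at \eqref{xyZ}. Then $Z^\bn_{r,s}\not\equiv0$, and $Z^\bn_{r,s}(\tau)=0$ if and only if \eqref{heun} has monodromy data $(r,s)$ for some $B$. This $B$ is unique.}\medskip

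The functions $Z^\bn_{r,s}$ are called premodular forms. Put $Z^{\mathbf0}_{r,s}=1$ and
\[
\bn^+=(n_0+1,n_1,n_2,n_3),\qquad \bn^-=(\max\{n_0-1,0\},n_1,n_2,n_3).
\]

\noindent\textbf{Theorem B.} (\cite{CKL0}, \cite[\S3]{CL1}) \emph{If $(r,s)\in\R^2\setminus\frac12\Z^2$ and $\lambda^\bn_{r,s}$ has a pole at $\tau$, then $Z^{\bn^+}_{r,s}(\tau)Z^{\bn^-}_{r,s}(\tau)=0$.}\medskip

For PVI$_{(1,0,0,0)}=$ PVI$(\frac98,\frac{-1}8,\frac18,\frac38)$ and real $(r,s)$, the poles are exactly the zeros of
\[
Z^{(2)}_{r,s}:=Z^{(2,0,0,0)}_{r,s}=Z^3-3xZ-y
\]
by \cite[Theorem 2.1]{CKL}. Chen, Kuo and Lin used this to count the poles of each algebraic solution, a point being counted once for every branch that has a pole there. They conjectured in \cite{CKL} that \emph{different branches of an algebraic solution never have a common pole}.

For PVI$_{\mathbf0}$ the corresponding statement was proved in \cite{CKLW}. It holds there for an analytic reason: by Lin and Wang \cite{LW1}, each $\tau$ admits at most one class of \emph{real} $(r,s)$ with $Z=0$. This reason is not available for $Z^{(2)}_{r,s}$. Chen and Lin \cite{CL2} have recently shown that, for $\bn=(n,0,0,0)$, each $\tau$ admits at most $n$ classes of real zeros, and that this bound is attained for $n=2,3$. So a proof of the conjecture has to use the rationality of $(r,s)$.

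Our first theorem proves the conjecture. It also allows the two branches to belong to different solutions, of any orders.

\begin{theorem}\label{main1}
For every $\tau\in\mathbb H$ there is at most one class of $(r,s)\in\Q^2\setminus\frac12\Z^2$ with $Z^{(2)}_{r,s}(\tau)=0$. Consequently:
\begin{itemize}
\item[(i)] each point of $\C\setminus\{0,1\}$ is a pole of at most one branch of at most one algebraic solution of PVI$(\frac98,\frac{-1}8,\frac18,\frac38)$;
\item[(ii)] on each elliptic curve, $Y''=(6\wp+B)Y$ has finite monodromy for at most one $B$.
\end{itemize}
\end{theorem}

The formulas of \cite{CKL} therefore count distinct points. Let $\varphi$ be Euler's function and $J(N)=N^2\prod_{p\mid N}(1-p^{-2})$.

\begin{corollary}
An algebraic solution of PVI$(\frac98,\frac{-1}8,\frac18,\frac38)$ of order $N$ has poles over exactly $\frac34J(N)-3\varphi(N)$ points of $\C\setminus\{0,1\}$ if $N$ is odd, and over exactly $\frac14J(N)-\varphi(N)-\varphi(N/2)$ points if $N$ is even. These sets of points are pairwise disjoint.
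\end{corollary}

Our second theorem covers all parameters of Hitchin type.

\begin{theorem}\label{main2}
Fix $\bn\in\Z^4_{\ge0}$.
\begin{itemize}
\item[(i)] There is $N_0$ such that, if two different branches of algebraic solutions of PVI$_\bn$ have a common pole in $\C\setminus\{0,1\}$, then both have order at most $N_0$. In particular there are only finitely many common poles.
\item[(ii)] If $\bn\ne\mathbf0$, then outside finitely many $\Gamma(2)$-orbits of $\tau$, equation \eqref{heun} has finite monodromy for at most one $B$.
\end{itemize}
\end{theorem}

\begin{remark}
We give no value for $N_0$, and we do not know whether exceptional points actually occur for some $\bn$.
\end{remark}

We regard $(x,y,Z)$ as a point of the universal vector extension of the elliptic curve. A common pole is then an \emph{unlikely intersection}: two torsion points lie on prescribed curves in the same fibre.

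Theorem \ref{main1} is in the spirit of Stoll's $2$-adic proof \cite{St} that a certain simultaneous torsion set is empty. Reduction modulo $p$ was applied to the Lam\'e equation with $n=1$ by Zapponi \cite{Za1,Za2}, who studied both supersingular and Tate curves. We also use $p$-curvature, as in Mochizuki's theory of dormant indigenous bundles \cite{Mo}. For ramified torsion points we use K\"ahler differentials of $p$-adic integers, as in Fontaine \cite{Fo}.

Theorem \ref{main2} follows the Pila--Zannier strategy as developed in \cite{MZ}. It concerns a threefold which dominates the square of the elliptic family. It is therefore covered neither by the relative Manin--Mumford theorem for abelian schemes \cite{GH} nor by Schmidt's theorem for curves in additive extensions \cite{Sc}. The key estimate is Proposition \ref{degree}.

In \S2 we restate the problem in terms of torsion points. Multiplicative reduction is treated in \S3. Good reduction is treated in \S4, where Theorem \ref{main1} is proved. Theorem \ref{main2} is proved in \S5.

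\section{Zeros of premodular forms and torsion points}

Let $\Delta=g_2^3-27g_3^2$ and $S=\operatorname{Spec}\Z[\frac16,g_2,g_3,\Delta^{-1}]$. Let $E\to S$ be the curve $y^2=4x^3-g_2x-g_3$, with origin $O$, and let
\[
0\to\mathbb G_a\to G\to E\to0
\]
be its universal vector extension; see \cite[Appendix C]{Ka}. We use the same letters after base change.

Outside the fibre over $O$, the group $G$ has coordinates $(x,y,Z)$. The subgroup $\mathbb G_a$ translates $Z$, and the third coordinate of a sum is $Z_1+Z_2+\frac{y_1-y_2}{2(x_1-x_2)}$. Along the fibre over $O$ the coordinates are
\[
u=-2x/y,\qquad c=Z-1/u,
\]
and
\begin{equation}\label{xi}
x=u^{-2}+\xi(u),\qquad \xi(u)=\tfrac14g_2u^2+\tfrac14g_3u^4+\cdots .
\end{equation}
The $c$-coordinate of $(u,c)+(u',c')$ is $c+c'$ plus an integral power series in $u,u'$ without constant term. In characteristic zero, each torsion point of $E$ has a unique torsion lift to $G$.

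For a complex lattice $\Z\omega_1+\Z\omega_2$, formulas \eqref{xyZ}, with $r+s\tau$ replaced by $r\omega_1+s\omega_2$, give an isomorphism $\C^2/\Z^2\to G(\C)$. We call $(r,s)$ the \emph{Betti coordinates}. Near the origin,
\begin{align*}
r\omega_1+s\omega_2&=u-\tfrac1{10}g_2u^5+\cdots,\\
-(r\eta_1+s\eta_2)&=c-\tfrac1{12}g_2u^3-\tfrac1{10}g_3u^5+\cdots .
\end{align*}
Hence multiplication by $5$ is $(u,c)\mapsto(u\phi,\chi)$, where
\begin{equation}\label{five}
\phi=5+u^4h_2(u),\qquad \chi=5(c+2g_2u^3)+u^5h_3(u).
\end{equation}
Here $h_2,h_3$ are even power series with coefficients in $\OO(S)$, and $h_i(0)=312g_i$.

Define vector fields on the total space $G$ by the following table.
\[
\begin{array}{c|ccccc}
&x&y&Z&g_2&g_3\\\hline
\partial_1&y&6x^2-\frac12g_2&-x&0&0\\
\partial_2&0&0&1&0&0\\
\partial_3&2yZ+4x^2-\frac23g_2&(12x^2-g_2)Z+6xy&-2xZ-y&12g_3&\frac23g_2^2\\
\partial_4&2x&3y&Z&4g_2&6g_3
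\end{array}
\]
The first two are invariant vector fields along the fibres. We have $\partial_2=\partial_c$ and $\partial_1\equiv\partial_u$ modulo $u$. By the formulas of Frobenius and Stickelberger \cite{FS}, $\partial_3$ and $\partial_4$ vary the lattice and keep the Betti coordinates fixed. So they commute with multiplication by integers and are tangent to the zero section.

All four fields are regular along the fibre over $O$ in characteristic zero, and hence over $\Z[\frac16]$ because $G$ is normal. They form a basis of the tangent bundle, since $\partial_3,\partial_4$ project to a basis on $S$. Let $\theta_1,\dots,\theta_4$ be the dual $1$-forms. Then $\theta_3,\theta_4$ come from $S$, and over $\C$
\[
\theta_1=\omega_1dr+\omega_2ds,\qquad\theta_2=-\eta_1dr-\eta_2ds .
\]
So $\theta_1,\theta_2$ are \emph{additive}: the pull-back by the addition map is the sum of the pull-backs by the two projections. By flatness this holds over $\Z[\frac16]$.

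Put
\[
F=Z^3-3xZ-y,\qquad B=3(Z^2-x),\qquad C=Z(B^2-3g_2),
\]
and let $X\subset G$ be the closure of $\{F=0\}$.

\begin{lemma}\label{curve}
On $X$, outside the fibre over $O$, we have
\begin{gather}
x=Z^2-\tfrac13B,\quad y=Z(B-2Z^2),\quad Z^2(B^2-3g_2)=\tfrac49B^3-g_2B+3g_3,\label{param}\\
\partial_2F=B,\qquad\partial_3F=-C,\qquad\partial_4F=0.\label{dF}
\end{gather}
Over any field of characteristic $\neq2,3$, such a point with $C=0$ has order $2$. Moreover, on $G$,
\begin{equation}\label{local}
uF=c^2(3+uc)-\xi(u)(1+3uc).
\end{equation}
\end{lemma}

\begin{proof}
The first two identities in \eqref{param} restate the definition of $B$ and the equation $F=0$. The third is the Weierstrass equation. Next,
\[
\partial_3F=-6xF-3\big(3yZ^2+(12x^2-g_2)Z+3xy\big),
\]
and by \eqref{param} the last bracket equals $C/3$. The other two derivatives are clear.

If $B^2=3g_2$, then \eqref{param} gives $g_2B=-9g_3$, and so $\Delta=0$. Thus $C=0$ forces $Z=y=0$. Finally \eqref{local} follows from $Z=c+1/u$, $y=-2x/u$ and \eqref{xi}.
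\end{proof}

The next lemma describes the $p$-curvature.

\begin{lemma}\label{psi}
Over a field of characteristic $5$, respectively $7$, the function
\[
\psi_5=Z^5-2xy-2g_2Z,\qquad\text{respectively}\quad\psi_7=Z^7-3(x^2+g_2)y-g_3Z,
\]
extends to a homomorphism $G\to\mathbb G_a$. On $X$ we have $\psi_5=-C$ and $\psi_7=-2BC$.
\end{lemma}

\begin{proof}
By \eqref{xi}, $\psi_5=c^5-2g_2c+O(u)$ and $\psi_7=c^7-g_3c+O(u)$. So $\psi_p$ is regular on $G$ and vanishes at the origin. Translation by $\mathbb G_a$ changes $\psi_p$ by an additive polynomial. Hence $\psi_p(P+Q)-\psi_p(P)-\psi_p(Q)$ descends to a regular function on $E\times E$, and so it is zero. The last assertion follows by substituting \eqref{param}.
\end{proof}

Fix $\bn\neq\mathbf0$ and $N\ge3$. The torsion points of order $N$ with $W_\bn=0$ form a closed subset, defined over $\Q$, of a modular curve. By Theorem A it contains no component. So \emph{it is finite, and the corresponding values of $t$ are algebraic}. Rescaling the coordinates by their weights, we see that Theorem \ref{main1} follows from Theorems A and B and the next statement.

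\begin{theorem}\label{torsion}
For an elliptic curve over $\overline\Q$, the curve $X$ contains at most one pair $\pm P$ of torsion points of order $\ge3$.
\end{theorem}

\section{Poles with multiplicative reduction}

In this section $p\in\{5,7\}$, and $v$ is the valuation of $\overline\Q_p$ with $v(p)=1$. We assume $v(j(E))<0$.

\begin{proposition}\label{tate}
Under this assumption, $X$ contains at most one pair $\pm P$ of torsion points of order $\geq3$.
\end{proposition}

We may take $E$ to be the Tate curve with parameter $q$. Put $V=v(q)>0$. A torsion point is given by a pair $(s,w)$ with $s\in\Q$ and $w^N=q^{Ns}$ for some $N$ clearing the denominator of $s$. The pair $(s+1,qw)$ gives the same point, and $(1-s,q/w)$ gives its negative.

Let $\vartheta=w\,\partial/\partial w$, $\Sigma=\sum_{m\ge1}\sigma_1(m)q^m$, $E_2=1-24\Sigma$ and
\[
\Theta=\sum_{m\in\Z}(-1)^mq^{m(m-1)/2}w^m .
\]
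The classical expansions are formal identities, so they hold $p$-adically:
\begin{equation}\label{qexp}
Z=s-\tfrac12+\vartheta\log\Theta,\qquad x=\tfrac1{12}E_2-\vartheta Z,\qquad y=\vartheta x .
\end{equation}
They give $F=Z^3+3Z\vartheta Z+\vartheta^2Z-\frac14E_2Z$. The first three terms add up to $\vartheta^3(w^{s-1/2}\Theta)/(w^{s-1/2}\Theta)$. With $f(s)=s(s-\frac12)(s-1)$ we obtain
\begin{equation}\label{series}
\Theta F=\sum_{m\in\Z}(-1)^m\Big[f(s+m)+6\Sigma\cdot(s+m-\tfrac12)\Big]q^{m(m-1)/2}w^m .
\end{equation}

\begin{lemma}\label{normal}
Let $P\in X$ be torsion of order $\geq3$. Then one of $\pm P$ is given by a pair $(s,w)$ such that, for some $k\in\{1,2\}$,
\[
0<s<k/2,\qquad e:=v(2s-k)\ge1,\qquad sV=e .
\]
Moreover $\mu:=2e/k<V$, and $w=R(s)U_s(q)$, where
\[
R(s)=\frac{(2s-1)(s-1)}{(2s+1)(s+1)},\qquad U_s(q)=1+\frac{288s}{(4s^2-1)^2}\,q+\cdots .
\]
The series $U_s$ depends only on $s$ and lies in $1+z\Z_p[[z]]$, where $z=q/p^\mu$.
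\end{lemma}

\begin{proof}
\textbf{Step 1.} We may assume $0\le s\le\frac12$. We first exclude the endpoints.

If $s=\frac12$, write $w=q^{1/2}\varepsilon$, where $\varepsilon\neq\pm1$ is a root of unity. Then \eqref{series} equals
\[
\sum_{m\ge1}(-1)^m(m^3-\tfrac14E_2m)q^{m^2/2}(\varepsilon^m-\varepsilon^{-m}).
\]
The first term dominates, so the sum is not zero.

If $s=0$, then $w\ne\pm1$ is a root of unity. Each coefficient of \eqref{series}, as a series in $q$, is a Laurent polynomial in $w$ over $\Z[\frac12]$. It is divisible by $(w+1)(w-1)^2$. Indeed, over $\C$ the function $F$ with $s=0$ vanishes at $w=-1$, and both $\Theta$ and $F$ vanish at $w=1$, the latter by \eqref{local}. The leading term is $3qw^{-1}(w+1)(w-1)^2$. It dominates, so again $F\ne0$.

\textbf{Step 2.} Let $0<s<\frac12$. If $v(s)<0$, or if $f(s)$ is a unit, the term $f(s)$ dominates \eqref{series}. Hence $s\equiv0$, $\frac12$ or $1$ modulo $p$. In the first case we replace $P$ by $-P$ and $s$ by $1-s$. Now $2s\equiv k$ and $0<s<k/2$ with $k\in\{1,2\}$. Also $v(f(s))=e$, and $f(s+1)$ is a unit.

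The terms $f(s)$ and $-f(s+1)w$ have valuations $e$ and $sV$. Every other term has valuation greater than $\min\{e,sV\}$. This is clear except when $k=2$ and $m=-1$, where it follows from $v(f(s-1))\ge e$. Therefore $sV=e$, and $V>\mu$.

\textbf{Step 3.} Note that $R(s)=f(s)/f(s+1)$. Substitute $w=R(s)U$ and $q=p^\mu z$, and divide \eqref{series} by $f(s)$. The equation becomes
\[
1-U+z\Psi(z,U)=0,\qquad\Psi\in\Z_p[U,U^{-1}][[z]].
\]
Integrality is clear for the terms with $m\ge0$. For $m=-n<0$, the factor multiplying the bracket in \eqref{series} has a coefficient of valuation $(n+1)(\frac12\mu n-e)$. This is nonnegative unless $k=2$ and $n=1$. In that case it is $-e$, and the bracket lies in $p^e\Z_p[[z]]$.

Since $U$ is a unit and $v(z)>0$, Hensel's lemma gives $U=U_s(q)$. The coefficient of $q$ in $U_s$ is
\[
\frac{6(s-\frac12)-6(s+\frac12)R(s)-f(s-1)R(s)^{-1}+f(s+2)R(s)^2}{f(s)},
\]
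which simplifies to $288s/(4s^2-1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tate}]
Take two points normalized as in Lemma \ref{normal}, and use primes for the data of the second. If $e=e'$, then $s=s'$, $k=k'$ and $w=w'$. So we suppose $e<e'$ and derive a contradiction.

\textbf{Step 1.} We apply $v$ also to the rational number $V$. Since $s$ is a unit, $v(V)=v(e)\geq0$. From $V-\mu=V(k-2s)/k$ we get
\[
v(V-\mu)=e+v(V),\qquad v(V-\mu')=e'+v(V).
\]
So $\mu'-\mu$ is a nonzero multiple of $p^e$. As $\mu-\mu'<e$, we must have $\mu'\ge\mu+p^e\ge6$. In particular $e'\ge3$.

Put $z=q/p^{\mu'}$ and $\nu=v(z)=V-\mu'$. Then $\nu$ is a positive rational number with
\begin{equation}\label{nu}
v(\nu)\ge e'.
\end{equation}

\textbf{Step 2.} Since $se'=s'e$, the number $\varepsilon=w^{e'}w'^{-e}$ is a root of unity. The rational number $\rho=R(s)^{e'}R(s')^{-e}$ is a $p$-adic unit. Write
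\[
U_s^{e'}U_{s'}^{-e}=1+\sum_{i\ge1}b_iz^i,\quad b_i\in\Z_p,\qquad b_0=1-\varepsilon/\rho .
\]
Then $\sum_{i\ge0}b_iz^i=0$. In particular $\varepsilon$ and $\rho$ have the same reduction. Moreover
\[
b_1=288\,p^{\mu'}e's\big[(4s^2-1)^{-2}-(4s'^2-1)^{-2}\big].
\]
The bracket has valuation $-2e'$ if $k'=1$, valuation $-2e$ if $(k,k')=(1,2)$, and valuation $v(s-s')=e$ if $k=k'=2$. In all cases
\begin{equation}\label{b1}
v(b_1)\le3e'<\tfrac12p^{e'}.
\end{equation}

\textbf{Step 3.} The least valuation among the terms $b_iz^i$ is attained at two indices $i<j$, and $(j-i)\nu=v(b_i)-v(b_j)$.

Suppose that $p$ divides the order of $\varepsilon$. Then $v(b_0)$ is the reciprocal of an integer greater than $1$. The other coefficients have integral valuations, so $i=0$ and $v(b_j)=0$. Then $j\nu=v(b_0)$, contrary to \eqref{nu}. Hence $\varepsilon^{p-1}=1$ and $b_0\in\Z_p$.

Now $(j-i)\nu$ is a positive integer, divisible by $p^{e'}$ by \eqref{nu}. If $i\ge1$, minimality gives $p^{e'}\le v(b_i)\le v(b_1)$, contrary to \eqref{b1}. So $i=0$, and in particular $b_0\ne0$. Minimality now gives $(j-1)\nu\le v(b_1)$. If $j\geq2$, this yields $p^{e'}\le j\nu\le2v(b_1)$, again contrary to \eqref{b1}. Thus $j=1$. We conclude that $\nu$ and $V$ are integers and that
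\[
p^{e'}\le\nu\le v(\rho-\varepsilon)<\infty .
\]

\textbf{Step 4.} We have
\[
R(s)=\frac{(V-2e)(V-e)}{(V+2e)(V+e)},
\]
similarly for $R(s')$, and $V+2e'\le\nu+4e'\le2\nu$. So $\rho$ is a quotient of integers of absolute value at most $(2\nu)^{4e'}$.

As $p-1\in\{4,6\}$, the cyclotomic polynomial of $\varepsilon$ has degree at most $2$. It does not vanish at $\rho$, because its roots are distinct modulo $p$ and $\rho\ne\varepsilon$. Its value at $\rho$ has valuation at least $\nu$. Clearing denominators gives
\[
5^\nu\le3(2\nu)^{8e'}.
\]
Put $L=\log_5\nu\ge e'\ge3$. The last inequality implies $5^L\le1+8L(L+1)$, which is false for every $L\ge3$.
\end{proof}

\section{Good reduction and the proof of Theorem \ref{main1}}

Let $\OO_0$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Let $K$ be a finite extension of its fraction field, with ring of integers $\OO$ and maximal ideal $\mm$. We assume $g_2,g_3\in\OO$ and $\Delta\in\OO^*$. We take $K$ so large that $G[p]$ and the torsion points under consideration are defined over it.

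A bar denotes reduction modulo $\mm$. Torsion points of order prime to $p$ lie in $G(\OO)$, and reduction is injective on them.

\begin{proposition}\label{seven}
If $p=7$, then $X$ contains at most one pair $\pm P$ of torsion points whose order is $\ge3$ and prime to $7$.
\end{proposition}

\begin{proof}
For such a point $\psi_7(\bar P)=0$, and $\bar C\ne0$ by Lemma \ref{curve}. So $\bar B=0$ by Lemma \ref{psi}. Now \eqref{param} reads
\[
\bar x=\bar Z^2,\qquad \bar y=-2\bar Z^3,\qquad \bar g_2\bar Z^2=-\bar g_3 .
\]
Since $\bar\Delta\ne0$, this forces $\bar g_2\neq0$ and determines $\bar P$ up to sign.
\end{proof}

From now on $p=5$ and $\psi=\psi_5$. By \eqref{five}, $\bar E$ is supersingular exactly when $g_2\in\mm$.

Call a point of $G(K)$ \emph{formal} if its image in $E$ reduces to $O$. It then has coordinates $u\in\mm$ and $c\in K$. A point of $X$ which is not formal has $x,y,Z\in\OO$, because $F$ is monic in $Z$. For a formal point of $X$ with $u\neq0$, formula \eqref{local} and $|\xi(u)|\le|u|^2$ show that
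\begin{equation}\label{formalX}
|c|\le|u|^{-1},\qquad\text{and}\qquad |c|\le1\ \Longrightarrow\ |c|\le|u| .
\end{equation}

\begin{lemma}\label{ordinary}
If $\bar E$ is ordinary and $T\in G(\OO)$ has $5$-power order, then $\bar T=0$.
\end{lemma}

\begin{proof}
The connected part of $E[5^i]$ is isomorphic to $\mu_{5^i}$. An extension of a diagonalizable group by $\mathbb G_a$ over an affine base splits, since the Hochschild cohomology vanishes \cite[I.5.3.3]{SGA}. The splitting yields the torsion lifts, so formal torsion points reduce to $0$.

Suppose that $T$ is not formal. Then some multiple of $\bar T$ has order $5$ and a nonzero image in $\bar E$. Translating it by $\mathbb G_a$, we get such a point in $\ker\psi$. The homomorphism $\ker\psi\to\bar E$ is finite \'etale, with kernel $\{c^5=2\bar g_2c\}\cong\Z/5$. So $\ker\psi$ contains $(\Z/5)^2$ and is not an elliptic curve. Its identity component is therefore a section of $\bar G\to\bar E$. On this section $Z$ is an elliptic function with a single simple pole, which is impossible.
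\end{proof}

In the next two lemmas $\bar E$ is supersingular. Then all points of $5$-power order are formal, and at such points $h_2(u)\in\mm$ and $h_3(u)\in\OO^*$. Let $\mathcal T$ be the group of those with $v(c)\ge-\frac14$.

\begin{lemma}\label{super}
\begin{itemize}
\item[(i)] Every nonzero point of $5$-power order has $v(u)<\frac14$. Any two elements of $\mathcal T$ generate a cyclic group.
\item[(ii)] If $T\in\mathcal T$ and $5T\ne0$, then $|u(5T)|<|c(5T)|<1$.
\item[(iii)] Let $T\in\mathcal T$, and let $Q\in X$ be non-formal with $B(Q)\in\OO^*$. If $Q+5T\in X$, then $5T=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At a point of order $5$ we have $\phi=\chi=0$. So \eqref{five} gives $v(u)<\frac14$ and $v(c)=5v(u)-1$. Multiplication by $5$ increases $v(u)$, which proves the first claim.

The valuations of the $24$ zeros of $\phi$ add up to $1$. So some point of order $5$ has $v(c)\le-\frac{19}{24}$. Thus $\mathcal T$ does not contain $G[5]$, which proves the second claim.

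(ii) At $T$ we have $v(\phi)>4v(u)$, and so $5v(u)<v(u\phi)<\frac14$. In $\chi$, the term $u^5h_3$ has valuation $5v(u)$, and the remaining part has valuation at least $\frac34$. Hence $v(\chi)=5v(u)$.

(iii) The function $F(Q+(u,c))$ is a power series in $\OO[[u,c]]$ without constant term. Its coefficient of $c$ is the unit $B(Q)$. So its zeros with $u,c\in\mm$ satisfy $|c|\le|u|$. Now apply (ii).
\end{proof}

Write $\OO=\OO_0[\pi]$, where $\pi$ is a root of an Eisenstein polynomial $\Pi$. The module of K\"ahler differentials is
\[
\Omega=\Omega_{\OO/\OO_0}=\big(\OO/\Pi'(\pi)\big)\,d\pi .
\]
For $Q\in G(\OO)$ let $\theta_i(Q)\in\Omega$ be the pull-back of $\theta_i$. The elements $\theta_3(Q),\theta_4(Q)$ do not depend on $Q$. The maps $\theta_1,\theta_2\colon G(\OO)\to\Omega$ are homomorphisms, so they vanish on torsion of order prime to $5$.

\begin{lemma}\label{diff}
If $0\neq T\in G(\OO)$ has $5$-power order, then $\theta_2(T)\ne0$ and $\theta_1(T)\in\mm\,\theta_2(T)$.
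\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose first that $T$ has order $5$. Put
\[
\Phi=h_2(u)(c+2g_2u^3)-uh_3(u),\quad\text{so that}\quad u^4\Phi=(c+2g_2u^3)\phi-\chi .
\]
Then $\phi,\chi,\Phi$ vanish at $T$. For $i=3,4$ the field $\partial_i$ commutes with multiplication by $5$ and is tangent to the zero section. Therefore $\partial_i(u\phi)$ and $\partial_i\chi$ vanish at $T$. Since $u\ne0$, we get
\begin{equation}\label{horiz}
\partial_i\phi(T)=\partial_i\Phi(T)=0\qquad(i=3,4).
\end{equation}
Differentiating $\Phi(T)=0$ in $\Omega$ now gives
\[
\partial_1\Phi(T)\,\theta_1(T)+\partial_2\Phi(T)\,\theta_2(T)=0 .
\]
Here $\partial_2\Phi(T)=h_2(u)\in\mm$, while $\partial_1\Phi(T)\equiv-h_3(0)$ is a unit. So $\theta_1(T)\in\mm\,\theta_2(T)$.

\textbf{Step 2.} We show that $\theta_1(T)\ne0$; then $\theta_2(T)\neq0$ by Step 1. Express $g_2,g_3,u,c$ as polynomials in $\pi$ over $\OO_0$, and replace $\pi$ by a variable $\varpi$. This lifts $T$ to a point of $G(\OO_0[[\varpi]])$. Let $\tilde\phi(\varpi)$ and $\tilde\theta_i(\varpi)\,d\varpi$ be the pull-backs of $\phi$ and $\theta_i$.

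As $\tilde\phi(\pi)=0$, the series $\tilde\phi$ is divisible by $\Pi$. By \eqref{five}, $\tilde\phi(0)\equiv5$ modulo $25$, so the quotient is a unit. Hence $|\tilde\phi'(\pi)|=|\Pi'(\pi)|$.

On the other hand, \eqref{horiz} and $\partial_2\phi=0$ give
\[
\tilde\phi'(\pi)=\partial_1\phi(T)\,\tilde\theta_1(\pi),
\]
and $\partial_1\phi(T)\in\mm$. Thus $|\tilde\theta_1(\pi)|>|\Pi'(\pi)|$, that is, $\theta_1(T)\ne0$.

\textbf{Step 3.} In general, let $T_1$ be a multiple of $T$ of order $5$. Then $\theta_2(T_1)\neq0$, so $\theta_2(T)\ne0$. The submodules of $\Omega$ are totally ordered. So if $\theta_1(T)\notin\mm\,\theta_2(T)$, then $\theta_2(T)\in\OO\,\theta_1(T)$. This would give
\[
\theta_2(T_1)\in\OO\,\theta_1(T_1)\subset\mm\,\theta_2(T_1),
\]
and so $\theta_2(T_1)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{fiveprop}
Let $p=5$, and let $P,P'\in X$ be torsion points of order $\ge3$. Suppose that the prime-to-$5$ part of the order of $P$ is at least $3$. Then $P'=\pm P$.
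\end{proposition}

\begin{proof}
Write $P=P_0+T$ and $P'=P_0'+T'$, where $P_0,P_0'$ have order prime to $5$ and $T,T'$ have $5$-power order.

\textbf{Step 1.} The point $P$ is not formal, so $P,T\in G(\OO)$. Also $\bar P$ does not have order $2$. By Lemmas \ref{curve} and \ref{psi},
\begin{equation}\label{wild}
\psi(\bar T)=\psi(\bar P)=-\bar C\ne0 .
\end{equation}
By Lemma \ref{ordinary}, $\bar E$ is supersingular. So $T$ is formal and $|c(T)|=1$.

\textbf{Step 2.} We claim that $T'=mT$ for an integer $m$, and that $P_0'\neq0$.

If $P_0'\ne0$, then $P'$ is not formal and $T'\in G(\OO)$. If $P_0'=0$, then $T'=P'$ has $v(c)>-\frac14$, by \eqref{formalX} and Lemma \ref{super}(i). In both cases $T'\in\mathcal T$, so $T$ and $T'$ generate a cyclic group. By Lemma \ref{super}(ii), $T$ is not a multiple of $5T'$. Hence $T'=mT$.

If $P_0'=0$, then \eqref{formalX} now gives $|c(T')|\le|u(T')|<1$. This forces $5\mid m$, which contradicts Lemma \ref{super}(ii). So $P_0'\ne0$. Thus $P'$ is not formal, and Lemma \ref{psi} gives
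\begin{equation}\label{CC}
\bar C'=m\bar C .
\end{equation}

\textbf{Step 3.} We claim that $5\nmid m$. Otherwise $\bar T'=0$ and $\bar C'=0$, so $P_0'$ has order $2$. Then $P_0'=(x_0,0,0)\in X$, and $B(P_0')=-3x_0$ is a unit because $4\bar x_0^3=\bar g_3\ne0$. Lemma \ref{super}(iii) gives $T'=0$. So $P'$ has order $2$, a contradiction.

\textbf{Step 4.} Differentiate $F(P)=F(P')=0$ in $\Omega$. By \eqref{dF} there are $A,A'\in\OO$ with
\[
C\theta_3=A\theta_1(T)+B\theta_2(T),\qquad C'\theta_3=m\big(A'\theta_1(T)+B'\theta_2(T)\big).
\]
Eliminating $\theta_3$ and using Lemma \ref{diff}, we obtain
\[
(C'B-mCB')\,\theta_2(T)\in\mm\,\theta_2(T),\qquad\theta_2(T)\neq0 .
\]
So $C'B-mCB'\in\mm$. By \eqref{CC}, \eqref{wild} and Step 3, this means $\bar B'=\bar B$. Also $\bar B\neq0$, since $\bar C=\bar Z\bar B^2$.

Now \eqref{param} gives $\bar P'=\pm\bar P$, and we may assume $\bar P'=\bar P$. Then $P_0'=P_0$ and $m\equiv1$ modulo $5$. So $P'=P+5T''$ with $T''\in\mathcal T$. By Lemma \ref{super}(iii), $P'=P$.
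\end{proof}

\begin{proof}[Proof of Theorems \ref{torsion} and \ref{main1}]
Let $P,P'\in X$ have orders $N,N'\ge3$. Fix embeddings of $\overline\Q$ into $\overline\Q_5$ and $\overline\Q_7$. If $j(E)$ is not integral for one of them, Proposition \ref{tate} gives $P'=\pm P$.

Otherwise $E$ has potentially good reduction at both places. If $7\nmid NN'$, we apply Proposition \ref{seven}. If $7\mid NN'$, we may assume $7\mid N$ and apply Proposition \ref{fiveprop}.
\end{proof}

\begin{remark}
By \eqref{wild}, good reduction at a place above $5$ is impossible when $5\nmid N$. So at the poles of these algebraic solutions, $j$ is non-integral at every place above $5$, and $E$ has no complex multiplication. For example, $N=6$ gives $j=-2^4109^3/5^6$. This is the case $s=\frac16$, $k=2$, $e=1$, $V=6$ of Lemma \ref{normal}.
\end{remark}

\section{The proof of Theorem \ref{main2}}

We normalize $e_2-e_1=1$, so that $E$ and $G$ become families over the $t$-line, defined over $\Q$. Let $\bl\in\Z_{\geq0}^4\setminus\{\mathbf0\}$ and $d=d(\bl)$. Let $X_\bl\subset G$ be the closure of $\{W_\bl=0\}$.

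We first show that the order of a torsion point of $X_\bl$ is polynomially bounded in its degree.

\begin{proposition}\label{degree}
If $P\in X_\bl$ is a torsion point of order $N\ge3$ over $t$, and $D=[\Q(t,P):\Q]$, then $N\ll D^5$. The implied constant depends only on $\bl$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Substitute $Z=s-\frac12$, $x=\frac1{12}$, $y=0$ in $W_\bl$, and let $(e_1,e_2,e_3)$ be a permutation of $(-\frac16,\frac1{12},\frac1{12})$. This gives at most three monic polynomials $\check W\in\Q[s]$ of degree $d$. Choose a positive integer $M$ which clears the denominators of their coefficients and of their rational roots. We may assume $N>M$, so that $MP\ne0$.

Let $K=\Q(t,P)$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $m_v=[K_v:\Q_v]/D$. If $v$ is archimedean or $|j|_v>1$, then $E\cong\overline K_v^*/q^\Z$. In the archimedean case we take $q$ from the standard fundamental domain. Put $\ell_v=-\log|q|_v$. One of $\pm P$ is represented by $w$ with
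\[
|w|_v=|q|_v^{s_v},\qquad s_v\in[0,\tfrac12]\cap\tfrac1N\Z .
\]
At all other places put $\ell_v=s_v=0$. Then $h(j)=\sum m_v\ell_v+O(1)$.

Let $\|\cdot\|$ denote the distance to $\Z$. By the explicit formulas in \cite[VI.3, VI.4]{Si}, the local N\'eron height of $MP$ at $v$ is at least $\frac12(\frac16-\|Ms_v\|)\ell_v$, up to an absolute additive constant at archimedean places. The weighted sum of these local heights is $\hat h(MP)=0$. Therefore
\begin{equation}\label{neron}
h(j)\ll1+\sum_{v\in\mathcal V}m_v\ell_v,\qquad\mathcal V=\{v:\|Ms_v\|>\tfrac1{12}\}.
\end{equation}

\textbf{Step 2.} Let $v\in\mathcal V$, and write $s=s_v=a/b$ in lowest terms. Then $s\ge1/(12M)$ and $\check W(s)\ne0$. Rescale $E$ to the Tate form. By \eqref{qexp}, the quantities $Z,x,y,e_k$ differ from the values in Step 1 by $O(|q|_v^s)$. So $W_\bl(P)=0$ gives
\[
|\check W(s)|_v\le c_v\max\{1,|s|_v\}^d\,|q|_v^s
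\]
for one of the polynomials $\check W$. Here $c_v\geq1$ depends only on $\bl$ and the place of $\Q$ below $v$, and equals $1$ for almost all of these places.

The number $I(s)=Mb^d\check W(s)$ is a nonzero integer of size $O(N^d)$. Hence $\ell_v\ll\log N$ for archimedean $v$. For finite $v$ we get
\begin{equation}\label{lv}
\ell_v\ll-\log|I(s_v)|_v+\log c_v\ll\log N .
\end{equation}

\textbf{Step 3.} Let $v\in\mathcal V$ lie above the prime $p$. Both $q$ and $w$ lie in an extension of $K_v$ of degree at most $2$, and $s_v=\operatorname{ord}w/\operatorname{ord}q$ in that extension. So
\[
b\le\operatorname{ord}q\le2D\ell_v/\log p\ll D\log N .
\]
Thus $s_v$ takes only $O(D^2\log^2N)$ values as $v$ runs over the finite places in $\mathcal V$. For each value $s$ and each $\check W$, the product formula gives
\[
-\sum_{v\text{ finite}}m_v\log|I(s)|_v=\log|I(s)|\ll\log N .
\]
By \eqref{neron} and \eqref{lv}, $h(j)\ll D^2\log^3N$.

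Finally, David's theorem \cite[Th\'eor\`eme 1.2]{Da} implies $N\ll D^2(1+h(j))$ with an absolute constant; see also \cite{MZ}. So $N\ll D^4\log^3N$, and the proposition follows.
\end{proof}

We need two known results. The first describes the fibres of $X_\bl$.\medskip

\noindent\textbf{Theorem C.} (\cite{GW,CKL1,CKL2}) \emph{For fixed $\tau$, the curve $X_\bl$ is irreducible and has degree $d$ over $E$. The multipliers of the common eigenfunctions of \eqref{heun}, with $\bn=\bl$, define a birational morphism onto $X_\bl$ from the affine spectral curve. This is a hyperelliptic curve with one point at infinity, $B=\infty$, which lies over $O\in E$. For generic $\tau$ it is smooth, of genus at least $\max l_k$.}\medskip

The logarithm of the multiplier along $\omega_j$ is
\[
(r\eta_1+s\eta_2)\omega_j-(r+s\tau)\eta_j .
\]
For large $B$ it has the usual expansion $\sqrt B\,\omega_j-d\eta_j/\sqrt B+\cdots$, because the potential has period $-2d\eta_j$. So at the unique place at infinity of $X_\bl$,
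\begin{equation}\label{inf}
u\to0,\qquad c\text{ has a simple pole},\qquad uc\to-d .
\end{equation}

The second result is an Ax--Schanuel theorem.\medskip

\noindent\textbf{Theorem D.} (\cite{An,BCFN}) \emph{Let $V$ be an irreducible complex variety with a nonconstant map to the $t$-line. Let $P_1,\dots,P_\varrho$ be sections of $G$ over $V$ whose images in $E(V)$ are linearly independent over $\Z$. Along any Zariski dense germ of analytic curve in $V$, the field generated by $\C(V)$, the periods and quasi-periods, and the Betti coordinates of the $P_i$ has transcendence degree at least $2\varrho+4$ over $\C$.}\medskip

Indeed, these functions give a horizontal section of a flat principal bundle with group $SL_2\ltimes(\C^2)^\varrho$, of dimension $2\varrho+3$. This is the full Galois group by Andr\'e \cite[Theorem 3]{An}. Its Lie algebra is perfect, so it has no proper Zariski dense Lie subalgebra; that is, the group is sparse. Hence \cite[Theorem A]{BCFN} applies.

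Now let $(\bl,\bl')$ be either a pair of equal nonzero quadruples, or a pair $(\bn^-,\bn^+)$ with $\bn^-\ne\mathbf0$. Put $d'=d(\bl')$. Let $\mathcal F$ be a fundamental domain of $\Gamma(2)$ made of six translates of the standard one. Let $\mathcal S$ be the set of triples $(\bb,\bb',\tau)$ such that
\[
\bb,\bb'\in[0,1)^2\setminus\tfrac12\Z^2,\qquad\tau\in\mathcal F,\qquad Z^\bl_\bb(\tau)=Z^{\bl'}_{\bb'}(\tau)=0,
\]
and such that $\bb\not\sim\bb'$ if $\bl=\bl'$. By \cite{PS}, $\mathcal S$ is definable in the o-minimal structure $\R_{\rm an,exp}$. Let $\mathcal S_0\subset\R^4$ be its projection to the coordinates $(\bb,\bb')$.

\begin{lemma}\label{arcs}
The set $\mathcal S_0$ contains no connected semialgebraic set of positive dimension.
\end{lemma}

\begin{proof}
Suppose that it does. By definable choice and analytic cell decomposition \cite{DM}, there is a real analytic arc in $\mathcal S$ along which $(\bb,\bb')$ is nonconstant and lies on an algebraic curve. Let $P\in X_\bl$ and $P'\in X_{\bl'}$ be the corresponding points.

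\textbf{Step 1.} We claim that $\tau$ is not constant. Otherwise, say $\bb$ is nonconstant. Then a nonzero polynomial in the Betti coordinates vanishes along an arc of the curve $X_\bl$. By analytic continuation, it vanishes on all branches of the Betti coordinates on the normalization of $X_\bl$. Since $X_\bl$ dominates $E$, the values of these branches at one point fill a coset of a subgroup of finite index in $\Z^2$. Such a coset is Zariski dense, a contradiction.

By Theorem A, it follows that neither $\bb$ nor $\bb'$ is constant.

\textbf{Step 2.} Let $V$ be the Zariski closure of the arc in the threefold $X_\bl\times_tX_{\bl'}$. Let $\varrho$ be the rank of the subgroup of $E(V)$ generated by the images of $P$ and $P'$. Along the complexified arc, the periods and quasi-periods contribute at most $3$ to the transcendence degree, by the Legendre relation. The Betti coordinates contribute at most $1$. So Theorem D gives
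\[
2\varrho\le\dim V\le3 .
\]
Hence the image of $mP-m'P'$ in $E(V)$ is zero for some integers $(m,m')\ne(0,0)$.

The vector $m\bb-m'\bb'$ is real along the arc, so it lies in $\Z^2$. Thus $mP=m'P'$ in $G$ over $V$. By Step 1, every such relation has $mm'\ne0$. So $\varrho=1$ and $\dim V\ge2$.

\textbf{Step 3.} Fix a generic $\tau$ and an irreducible curve $Y$ in the fibre of $V$ over $t(\tau)$. It dominates both $X_\bl$ and $X_{\bl'}$. At a place of $Y$ where $P$ tends to infinity in $G$, so does $P'$. There, the images of both points in $E$ tend to $O$.

Divide $m,m'$ by their greatest common divisor. Then $mP-m'P'$ is a torsion section over $V$. It is constant on $Y$, and its image in $E$ is $O$. So we still have $mP=m'P'$ over $V$. Comparing the two sides by \eqref{inf} gives
\[
m^2d=m'^2d'.
\]
If $\bl=\bl'$, this yields $P'=\pm P$, contrary to the definition of $\mathcal S$.

\textbf{Step 4.} It remains to treat $(\bl,\bl')=(\bn^-,\bn^+)$. Then $d'-d=2n_0+1$. Write $d=m'^2d_0$ and $d'=m^2d_0$ with $d_0\in\Z$. Since $m^2-m'^2\geq3$, we have
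\begin{equation}\label{d0}
3d_0\le2n_0+1 .
\end{equation}

Choose integers $i,i'$ with $im'+i'm=1$, and put $P_*=iP+i'P'$ on $Y$. Then $m'P_*=P$ and $mP_*=P'$. Let $X_*\subset G$ be the curve described by $P_*$. Its places at infinity lie over $E[m]\cap E[m']=\{O\}$.

Compactify $G$ to a ruled surface over $E$ by adding the section at infinity $\mathfrak s$. Multiplication by $m$ extends to an \'etale self-map of this surface. It follows that $X_*$ has only one place at infinity, that $c$ has a simple pole there, and that $X_*$ maps birationally onto $X_{\bl'}$. So the closure of $X_*$ meets $\mathfrak s$ once and has degree $d'/m^2=d_0$ over $E$.

We have $\mathfrak s^2=0$, and the canonical class is numerically $-2\mathfrak s$. The closure of $X_*$ therefore has numerical class $d_0\mathfrak s+\mathfrak f$, where $\mathfrak f$ is a fibre. By adjunction its arithmetic genus is $d_0$. But its geometric genus is at least $n_0+1$, by Theorem C. This contradicts \eqref{d0}.
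\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $(\bb,\bb',\tau)\in\mathcal S$, where $\bb,\bb'$ are rational of orders $N,N'$. Let $P,P'$ be the corresponding torsion points, and put
\[
L=NN',\qquad D=[\Q(t,P,P'):\Q].
\]
Proposition \ref{degree} gives $L\ll D^{10}$.

The polynomials $W_\bl,W_{\bl'}$ have rational coefficients. So every conjugate of $(t,P,P')$ gives a point of $\mathcal S$ whose first four coordinates are rational, with denominators dividing $L$. This point determines the conjugate up to a simultaneous change of sign of $P$ and $P'$.

The fibres of $\mathcal S\to\mathcal S_0$ are discrete by Theorem A. By o-minimality they are finite, of bounded cardinality. Hence $\mathcal S_0$ contains $\gg D$ rational points of height at most $L$.

By Lemma \ref{arcs} and the Pila--Wilkie theorem \cite{PW}, the number of such points is $O(L^{1/20})$. Therefore
\[
L^{1/10}\ll D\ll L^{1/20},
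\]
and $L$ is bounded. By the finiteness noted before Theorem \ref{torsion}, only finitely many values of $t$ occur.

Taking $\bl=\bl'=\bn$ and using Theorem A proves (ii). For (i), Theorem B shows that a common pole of two different branches gives such a point of $\mathcal S$ for one of the pairs $(\bn^+,\bn^+)$, $(\bn^-,\bn^-)$, $(\bn^-,\bn^+)$. So both orders are bounded.
\end{proof}

\end{document}
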